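\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Unlocked D-branes in near-horizon geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I construct supersymmetric probe D5-branes in smooth AdS$_5\times X_5$ backgrounds whose effective AdS$_4$ radius is arbitrarily larger than the bulk radius, while their effective internal radius is arbitrarily smaller. `Radius locking' is therefore not an obstruction to nearly flat, four-dimensional brane worlds. I compute the complete bosonic fluctuation spectrum, and show that on quotients of $S^5$ the resulting Kaluza-Klein gap is optimal, among branes of product form, to within a factor $\sqrt2$.
\end{abstract}

\section{Introduction}

This note is about the size of a D-brane, as seen by the fields that live on it. A brane of the form AdS$\times\Sigma$ in a near-horizon geometry involves three lengths: the bulk radius $L$, and the radii $\ell$ and $R$ of AdS and of $\Sigma$ in the open-string metric. Bachas and Petropoulos \cite{BP} found that the AdS$_2\times S^2$ branes of the Neveu-Schwarz background AdS$_3\times S^3$ obey
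\begin{equation}\label{lock}
R\;=\;\ell\;=\;L\ ,
\end{equation}
whatever their charges. A warped brane world \cite{RS,KR} needs instead $\ell\gg L$, in order to be nearly flat, and $\ell\gg R$, in order to be four-dimensional. Bachas \cite{B} pointed out that \eqref{lock} would obstruct such scenarios if it survived in higher dimensions and with Ramond-Ramond flux, and left open whether it does.

Half of this question has been answered. Couchoud \cite{Cou} showed that with Ramond-Ramond flux on AdS$_3\times S^3$ the ratio $\ell/L$ is arbitrary. The AdS$_4\times S^2$ branes in AdS$_5\times S^5$ can likewise have $\ell\gg L$ \cite{ARR}. In both cases, however, $R=\ell$, so the brane decompactifies exactly as fast as it flattens. Couchoud attributed this to extended supersymmetry, and suggested looking at $\mathcal N\le1$. A large class of $\mathcal N=1$ branes was found by Yamaguchi \cite{Y}, but his explicit example, a torus in $S^5$, also has $R=\ell$, as we will see. I know of no earlier supersymmetric AdS$_4$ brane in an AdS$_5\times X_5$ background with $\ell\gg R$.

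Here I show that both equalities in \eqref{lock} can fail together, and by independent, arbitrarily large factors. More precisely:

(a) For all of Yamaguchi's branes, the bosonic spectrum in units of $1/\ell$ depends only on the genus and the Laplace spectrum of $\Sigma$. It is given in table 1.

(b) For every $n=m^2+m+1$ there are explicit $\mathcal N=1$ AdS$_4\times T^2$ branes in the smooth background AdS$_5\times S^5/\Z_n$ with
\begin{equation}\label{main}
\ell=L\sqrt{1+f^2}\ ,\qquad R=\ell/\sqrt n\ ,
\end{equation}
where the worldvolume flux density $f$ is arbitrary. In particular one can have $R\ll L\ll\ell$.

(c) The same hierarchy is reached by asymptotically round AdS$_4\times S^2$ branes, in a family of backgrounds of fixed topology and volume.

(d) A weak form of locking survives. In any smooth quotient of $S^5$ by a group of order $n$, every brane of the product form \eqref{sol} has $R>\ell/\sqrt{2n}$.

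I work throughout with classical probe branes, as in \cite{B}. The corresponding problem for closed strings is that of scale separation, reviewed in \cite{rev}. There the spin-two gap is bounded for the backgrounds used here \cite{CJVXY,HK}, although an unbounded gap was recently reported for $\mathcal N=1$ AdS$_4$ vacua of M theory \cite{coll}. None of these closed-string results will be needed.

\section{D5-branes in AdS$_5\times X_5$}

Let $X$ be a compact Einstein five-manifold with ${\rm Ric}=4g_X$. The type IIB background is
\begin{equation}
ds^2=L^2\left(d\rho^2+\cosh^2\!\rho\;\bar g+g_X\right),\qquad
C_{(4)}=L^4c(\rho)\,\vol_{\bar g}+\cdots ,\qquad c'=4\cosh^4\!\rho\ .
\end{equation}
Here $\bar g$ is the metric of unit AdS$_4$, and the dots stand for a four-form on $X$. The D5-brane action is
\begin{equation}\label{action}
S=-T_5\int\sqrt{-\det(\hat g+\mathcal F)}+T_5\int\mathcal F\wedge C_{(4)}\ ,
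\end{equation}
with $\mathcal F=2\pi\alpha'F$. Take a closed, connected, oriented minimal surface $\Sigma\subset X$, with induced metric $h$ and area $A$. Wrap the brane on AdS$_4\times\Sigma$ at $\rho=\rho_0$, with
\begin{equation}\label{sol}
\mathcal F=L^2f\,\vol_h\ ,\qquad \sinh\rho_0=f\ ,\qquad C\equiv\cosh\rho_0=\sqrt{1+f^2}\ .
\end{equation}
The constant $f$ is related to the integer flux $q$ by
\begin{equation}\label{quant}
L^2fA=4\pi^2\alpha' q\ .
\end{equation}

Suppose that the cone over $X$ is Calabi-Yau and that the cone over $\Sigma$ is special Lagrangian in it. One then calls $X$ Sasaki-Einstein and $\Sigma$ special Legendrian. Yamaguchi proved, by solving the $\kappa$-symmetry condition, that in this case \eqref{sol} preserves four supercharges for every $f$ \cite[section 2.2]{Y}. This is $\mathcal N=1$ supersymmetry in AdS$_4$.

The open-string metric $G=\hat g-\mathcal F\hat g^{-1}\mathcal F$ of \eqref{sol} is
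\begin{equation}
G=\ell^2\,(\bar g+h)\ ,\qquad \ell=CL\ .
\end{equation}
Along AdS$_4$ it coincides with the induced metric, so four-dimensional masses are unambiguous. If $\lambda_1$ is the first non-zero eigenvalue of the Laplacian of $h$, I define
\begin{equation}\label{Rdef}
R=\ell\,\sqrt{2/\lambda_1}\ .
\end{equation}
For a round sphere this is its radius in the metric $G$. To see that $1/R$ is the Kaluza-Klein scale of \emph{all} the worldvolume fields, we need the spectrum. I derive it in three steps.

\medskip
(a) \emph{The quadratic action.} Use the AdS$_4$ coordinates $x^\mu$ on the brane, and let $i,j$ label directions on $\Sigma$. Set $\rho=\rho_0+\phi$, displace $\Sigma$ inside $X$ by a normal vector field $v$, and write
\begin{equation}
\mathcal F=L^2(f\,\vol_h+C\,da)\ ,
\end{equation}
with $a$ a globally defined one-form. Denote the components of $da$ by $a_{AB}$, and its part along $\Sigma$ by $b\,\vol_h$. Indices are raised with $\bar g+h$.

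Since $\Sigma$ is minimal, the area element of the displaced surface is $(1+\eta)\vol_h$ with $\eta$ of second order. To this order
\begin{equation}
\int_\Sigma\eta=\frac12\int_\Sigma\left(\partial_i\phi\,\partial^i\phi+v\cdot\mathcal Jv\right),
\end{equation}
where $\mathcal J$ is the Jacobi operator of $\Sigma\subset X$. The $ij$ block of $\hat g+\mathcal F$ contributes to the square root in \eqref{action} the factor
\begin{equation}
P=\sqrt{(1+\eta)^2+(f+Cb)^2}\;\simeq\; C+fb+\frac{b^2+2\eta}{2C}\ .
\end{equation}
The mixed blocks are $\pm Ca_{\mu i}$ at first order, and their second-order parts do not contribute. The symmetric part of the inverse of the unperturbed $ij$ block is $h^{ij}/C^2$. The rest of the determinant thus gives $\cosh^4\!\rho\,(1+K/C^2)$, where
\begin{equation}
K=\tfrac12\partial_\mu\phi\,\partial^\mu\phi+\tfrac12\partial_\mu v\cdot\partial^\mu v
+\tfrac14a_{\mu\nu}a^{\mu\nu}+\tfrac12a_{\mu i}a^{\mu i}\ .
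\end{equation}
The part of $C_{(4)}$ along $X$ first enters at cubic order. In units of $-T_5L^6$ the Lagrangian is therefore
\begin{equation}
\cosh^4\!\rho\;P\,(1+K/C^2)-(f+Cb)\,c(\rho)\ .
\end{equation}
Now insert
\begin{align}
\cosh^4\!\rho&\simeq C^4+4C^3f\phi+(6C^2f^2+2C^4)\phi^2\ ,\nonumber\\
c(\rho)&\simeq c(\rho_0)+4C^4\phi+8C^3f\phi^2\ .
\end{align}
The terms linear in $\phi$ cancel, and the one linear in $b$ integrates to zero. Hence \eqref{sol} solves the field equations. Using $C^2-f^2=1$, the quadratic terms are
\begin{equation}\label{quad}
\begin{split}
S_2=-T_5L^6C^3\int\Big[&\tfrac14a_{AB}a^{AB}+\tfrac12\partial_A\phi\,\partial^A\phi+2\phi^2-4\phi b\\
&+\tfrac12\partial_\mu v\cdot\partial^\mu v+\tfrac12v\cdot\mathcal Jv\Big]\ .
\end{split}
\end{equation}
The flux appears only in the prefactor. Flux independence of this kind was noticed for round spheres in \cite{Cou,ARR,Fiol}. Equation \eqref{quad} shows that it holds for any minimal surface.

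\medskip
(b) \emph{The Jacobi operator.} Assume now that $\Sigma$ is special Legendrian. One can find $\mathcal J$ by computing the second variation of the volume of its cone in two ways. In the metric $dr^2+r^2g_X$, displace the cross-section at radius $r$ by $w(r)v/r$, with $w$ compactly supported in $r>0$. Define
\begin{equation}
I_0=\int w^2dr\ ,\qquad I_2=\int r^2w'^2dr\ ,
\end{equation}
and note that $\int rww'dr=-I_0/2$. Expanding the volume element directly gives
\begin{equation}\label{var1}
\begin{split}
\delta^2{\rm Vol}&=\int dr\int_\Sigma\left[(rw'-w)^2|v|^2+w^2\,v\cdot\mathcal Jv\right]\\
&=\int_\Sigma\left[(I_2+2I_0)|v|^2+I_0\,v\cdot\mathcal Jv\right].
\end{split}
\end{equation}

On the other hand, the K\"ahler form identifies normal vectors to a Lagrangian isometrically with one-forms on it. Our displacement becomes $\theta=w(r)(u\,dr+r\beta)$, where $u$ is a function and $\beta$ a one-form on $\Sigma$, with $|v|^2=u^2+|\beta|^2$. McLean's formula \cite{McL} states that, for compactly supported variations of a special Lagrangian, $\delta^2{\rm Vol}=\int(|d\theta|^2+|d^\dagger\theta|^2)$. On the cone this reads
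\begin{equation}\label{var2}
\begin{split}
\delta^2{\rm Vol}&=\int dr\int_\Sigma\Big[|(rw)'\beta-w\,du|^2+w^2|d\beta|^2+\big((rw'+2w)u-w\,d^\dagger\beta\big)^2\Big]\\
&=\int_\Sigma\Big[I_2|v|^2+I_0\big(|du|^2+|d\beta|^2+|d^\dagger\beta|^2+2u^2-4\beta\cdot du\big)\Big].
\end{split}
\end{equation}
Comparing \eqref{var1} with \eqref{var2} we obtain
\begin{equation}\label{jac}
\int_\Sigma v\cdot\mathcal Jv=\int_\Sigma\left(|du|^2+|d\beta|^2+|d^\dagger\beta|^2-2|\beta|^2-4\beta\cdot du\right).
\end{equation}
The curvature of $X$ and the extrinsic curvature of $\Sigma$ have dropped out. For Legendrian variations, $du=2\beta$, equation \eqref{jac} reproduces Ono's stability criterion $\lambda_1\ge6$ \cite{Ono}.

\medskip
(c) \emph{The masses.} Let $Y$ run over the non-constant eigenfunctions of the Laplacian on $\Sigma$, with eigenvalues $\lambda=s(s+1)$, $s>0$. A basis of one-forms is given by $dY/\sqrt\lambda$, ${*dY}/\sqrt\lambda$ and the harmonic forms.

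The $dY$ component of $a$ is eaten by the vector $a_\mu$, which acquires a mass $M^2\ell^2=\lambda$. The ${*dY}$ component of $\beta$ has $M^2\ell^2=\lambda-2$. The field $\phi$ mixes with the ${*dY}$ component of $a$, and $u$ mixes with the $dY$ component of $\beta$. By \eqref{quad} and \eqref{jac}, the two mass matrices are
\begin{equation}
\begin{pmatrix}\lambda+4&4\sqrt\lambda\\4\sqrt\lambda&\lambda\end{pmatrix}
\qquad{\rm and}\qquad
\begin{pmatrix}\lambda&-2\sqrt\lambda\\-2\sqrt\lambda&\lambda-2\end{pmatrix}.
\end{equation}
Their eigenvalues are $\lambda+2\pm2(2s+1)$ and $\lambda-1\pm(2s+1)$. The constant and harmonic modes do not mix, and their masses can be read off directly. The results are collected in table 1.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
Mode on $\Sigma$ & Field & $M^2\ell^2$ & $\Delta$\\
\hline\hline
constant & vector & $0$ & $2$\\
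 & $u$ & $0$ & $3$\\
 & $\phi$ & $4$ & $4$\\
\hline
each harmonic one-form & $\beta$ & $-2$ & $2$\\
 & $a$ & $0$ & $3$\\
\hline
each $\lambda=s(s+1)>0$ & $\phi,\,a$ & $s(s-3)$ & $s$\\
 & $u,\,\beta$ & $(s+1)(s-2)$ & $s+1$\\
 & $\beta$ & $(s+2)(s-1)$ & $s+2$\\
 & vector & $s(s+1)$ & $s+2$\\
 & $u,\,\beta$ & $s(s+3)$ & $s+3$\\
 & $\phi,\,a$ & $(s+1)(s+4)$ & $s+4$\\
\hline
\end{tabular}
\caption{The bosonic spectrum of a special Legendrian D5-brane with any flux. One has $M^2\ell^2=\Delta(\Delta-3)$ for scalars and $(\Delta-1)(\Delta-2)$ for vectors. The listed $\Delta$ is the larger root whenever $s\ge3/2$.}
\end{table}

There are two checks. The scalars pair up into $\mathcal N=1$ multiplets with dimensions $(\Delta,\Delta+1)$, except for the one at $s+2$, which completes a massive vector multiplet. And for the equatorial $S^2\subset S^5$, where $s=1,2,\dots$, one recovers the spectrum of DeWolfe, Freedman and Ooguri \cite{DFO}.

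When $\lambda_1$ is large, all the modes in the last block of the table have $M^2\ge(2/R^2)(1-O(\lambda_1^{-1/2}))$. Each fermion has a bosonic superpartner whose dimension differs by $1/2$, so the gap extends to the fermions. It remains to find special Legendrian surfaces with large $\lambda_1$.

\section{D5-branes in lens spaces}

Fix an integer $m\ge2$, and set $n=m^2+m+1$ and $\omega=e^{2\pi i/n}$. Let $\Z_n$ act on the unit sphere of $\mathbb C^3$ by
\begin{equation}\label{orb}
(z_1,z_2,z_3)\ \to\ (\omega z_1,\ \omega^mz_2,\ \omega^{m^2}z_3)\ .
\end{equation}
This transformation is in SU(3) because $1+m+m^2=n$. The action is free because $m$ is prime to $n$. Thus $X_n=S^5/\Z_n$ is a smooth Sasaki-Einstein manifold.

Consider the torus of Harvey and Lawson \cite{HL}, which was used as a D5-brane in \cite{Y}:
\begin{equation}
T:\qquad z_j=e^{i\theta_j}/\sqrt3\ ,\qquad\theta_1+\theta_2+\theta_3=0\ \ {\rm mod}\ 2\pi\ .
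\end{equation}
The contact form $\sum|z_j|^2d\theta_j$ vanishes on $T$. On its cone, $dz_1\wedge dz_2\wedge dz_3=-3z_1z_2z_3\,d\log r\wedge d\theta_1\wedge d\theta_2$ is real. Hence $T$ is special Legendrian. Its metric $\frac13\sum d\theta_j^2$ is flat, with area $4\pi^2/\sqrt3$.

The group \eqref{orb} acts on $T$ by translations. The quotient $\Sigma_n=T/\Z_n$ is therefore an embedded special Legendrian torus in $X_n$, of area $4\pi^2/(\sqrt3\,n)$. A small area is not enough, since the torus might be long and thin. The weights in \eqref{orb} are chosen to prevent this.

The eigenfunctions on $T$ are $e^{ik\cdot\theta}$, with $k\in\Z^3$ defined modulo $(1,1,1)$. The eigenvalue is three times the squared length of the part of $k$ orthogonal to $(1,1,1)$, namely
\begin{equation}
\lambda=2Q(k)\ ,\qquad Q(k)=k_1^2+k_2^2+k_3^2-k_1k_2-k_2k_3-k_3k_1\ .
\end{equation}
On $T$ itself $\lambda_1=2$, so that $R=\ell$. A mode descends to $\Sigma_n$ if and only if
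\begin{equation}\label{inv}
k_1+mk_2+m^2k_3\equiv0\quad{\rm mod}\ n\ .
\end{equation}
Modulo $n$ we have $m^3\equiv1$ and $m+m^2\equiv-1$, and consequently
\begin{equation}
Q(k)\equiv(k_1+mk_2+m^2k_3)(k_1+m^2k_2+mk_3)\quad{\rm mod}\ n\ .
\end{equation}
For every surviving mode, $Q$ is therefore a multiple of $n$. The vector $k=(m,-1,0)$ obeys \eqref{inv} and has $Q=n$. We conclude that
\begin{equation}\label{gap}
\lambda_1(\Sigma_n)=2n\ .
\end{equation}
Together with \eqref{Rdef} this proves \eqref{main}. By \eqref{quant}, the flux density is $f=\sqrt3\,nq\,\alpha'/L^2$.

In fact $\Sigma_n$ is an exact scale copy of $T$. Identify $k$ with $k_1+k_2\zeta+k_3\zeta^2\in\Z[\zeta]$, where $\zeta=e^{2\pi i/3}$, so that $Q$ is the squared modulus. Condition \eqref{inv} defines an ideal of index $n$. It contains the ideal generated by $m-\zeta$, which also has index $n$, so the two coincide. The momentum lattice is thus rotated and stretched by $\sqrt n$.

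The light bosons on this brane are one gauge field and six scalars, with $M^2\ell^2=4,0,0,0,-2,-2$. Every other bosonic mode has
\begin{equation}
\Delta\ \ge\ \tfrac12\big(\sqrt{8n+1}-1\big)\ .
\end{equation}
For $q\neq0$ the three massless scalars are accounted for by the U(1)$^3$ isometry of $X_n$. The diagonal U(1) shifts $u$. The other two translate the magnetized torus, and so shift its Wilson lines. Note also that $H_2(X_n,\Z)=0$, so the cycle wrapped by the brane carries no homological five-brane charge.

The quotient does not make the bulk small. For example the harmonic $|z_1|^2-|z_2|^2$ survives for every $n$. What shrinks are the orbits of the maximal torus of SU(3), and the brane wraps precisely one such orbit.

\section{D5-branes over cubic surfaces}

One may suspect that the effect is special to tori, or that it requires the volume of $X$ to go to zero. Neither is true. The following example is less explicit, and rests on a gluing theorem. Consider the cubic surfaces
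\begin{equation}
M_t:\qquad\sum_{i<j<k}x_ix_jx_k+t\sum_ix_i^3=0\ ,\qquad[x_0:x_1:x_2:x_3]\in\mathbb{CP}^3\ .
\end{equation}
The Cayley cubic $M_0$ has four nodes, at the coordinate points. It has no holomorphic vector fields, and it carries a K\"ahler-Einstein orbifold metric (see \cite{Sp}). Since $\sum x_i^3$ does not vanish at the nodes, each of them is smoothed at first order in $t$. The class $c_1(M_t)$ is trivial on the vanishing cycles.

These are the hypotheses of the theorems of Biquard and Rollin \cite[sections 1.1 and 1.2]{BR}, which in this case state the following.\footnote{The metrics were also constructed by Spotti \cite{Sp}.} For small $t>0$, the surface $M_t$ has a K\"ahler-Einstein metric. The vanishing cycle of a node is represented by a smooth Lagrangian sphere $S_t$, whose area is stationary under Hamiltonian deformations. As $t\to0$, after magnification by a diverging factor, the metric near $S_t$ converges to the Eguchi-Hanson metric, and $S_t$ converges to the special Lagrangian sphere of that space. The latter is the round `bolt'. With the normalization ${\rm Ric}=6g$ on $M_t$, the induced metric on $S_t$ is thus
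\begin{equation}\label{bolt}
h_t=\epsilon^2\,\big(d\Omega_2^2+o(1)\big)\ ,\qquad\epsilon=\epsilon(t)\to0\ .
\end{equation}

Let me turn these spheres into D-branes. The mean-curvature one-form of a Lagrangian in a K\"ahler-Einstein manifold is closed, and Hamiltonian stationarity says that it is co-closed \cite{Oh}. A sphere has no harmonic one-forms, so $S_t$ is minimal.

Let $X_t$ be the unit circle bundle in the canonical bundle of $M_t$, with its standard Sasaki-Einstein metric. The curvature of this bundle is proportional to the K\"ahler form, so it vanishes on $S_t$. Since $S_t$ is simply connected, it has a horizontal lift $\Sigma_t\subset X_t$. This lift is isometric to $S_t$, Legendrian and minimal. Its cone is a connected minimal Lagrangian, and hence is special Lagrangian for a suitable phase of the holomorphic three-form $\Omega$ \cite{HL}.

Section 2 now applies. Equation \eqref{bolt} and the min-max principle give $\lambda_1=(2+o(1))/\epsilon^2$, so that
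\begin{equation}
\ell=L\sqrt{1+f^2}\ ,\qquad R=\epsilon\,\ell\,(1+o(1))\ .
\end{equation}
These are supersymmetric AdS$_4\times S^2$ branes with an arbitrarily large ratio of effective radii. Their only light bosons are the gauge field, $u$ and $\phi$. The topology and the volume of $X_t$ do not depend on $t$.

Unlike the tori, these spheres carry five-brane charge, but it can be cancelled. A rotation of the circle fibres by $\pi$ reverses the sign of $\Omega$. The rotated copy of $\Sigma_t$, taken with the opposite orientation, is therefore calibrated by the same form. It is disjoint from $\Sigma_t$ and has the opposite homology class. The pair is neutral, and preserves the same supercharges as a single brane.

\section{Brane worlds and the remnant of radius locking}

In both families the background had to vary in order to send $R/\ell$ to zero. This cannot be avoided. Embed $X$ isometrically in a Euclidean space, with second fundamental form bounded by $\kappa$ on unit vectors. A minimal surface of $X$ then has Euclidean mean curvature $|H|\le\kappa$. Reilly's inequality \cite{Re}, $\lambda_1\le\frac2A\int|H|^2$, gives
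\begin{equation}
R\ \ge\ \ell/\kappa\ ,
\end{equation}
for any genus and flux. For $S^5$ one has $\kappa=1$, which explains why no brane of the form \eqref{sol} in AdS$_5\times S^5$ can have $R<\ell$.

For quotients of $S^5$ one can determine how fast this bound relaxes. Let $\Gamma$ be any group of $n$ isometries acting freely on $S^5$. I claim that every closed connected minimal surface $\Sigma$ in $S^5/\Gamma$ obeys
\begin{equation}\label{bound}
\lambda_1(\Sigma)<4n\ ,\qquad\hbox{that is}\qquad R>\ell/\sqrt{2n}\ .
\end{equation}
Let $\tilde\Sigma\subset S^5\subset\R^6$ be the full preimage of $\Sigma$, and let brackets denote the average over it. The proof has two steps.

\medskip
(a) \emph{A minimal surface cannot concentrate near a point.} Fix a unit vector $x$, and let $U(y)=x\cdot y$ on $\tilde\Sigma$. Minimality gives $\nabla^2U=-2U$, and we also have $|\nabla U|^2\le1-U^2$. For $\tau>0$ the function $Z(\tau)=\langle e^{\tau U}\rangle$ therefore satisfies
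\begin{equation}
0=\langle\nabla^2e^{\tau U}\rangle\ \le\ -2\tau Z'+\tau^2(Z-Z'')\ .
\end{equation}
Thus $W=\tau Z$ obeys $W''\le W$, with $W(0)=0$ and $W'(0)=1$. It follows that
\begin{equation}
W(\tau)-\sinh\tau=\int_0^\tau\sinh(\tau-\sigma)\,(W''-W)(\sigma)\,d\sigma\ \le\ 0\ ,
\end{equation}
and hence
\begin{equation}\label{conc}
\big\langle e^{-\tau(1-x\cdot y)}\big\rangle_y\ \le\ e^{-\tau}\,\frac{\sinh\tau}{\tau}\ <\ \frac1{2\tau}\ .
\end{equation}

\medskip
(b) \emph{Trial functions.} Let $\psi_x(z)\propto e^{-\tau|z-x|^2}$ be a Gaussian of unit norm in $L^2(\R^6)$. For unit vectors $x,y$, and for a derivative with respect to $x$ in a unit direction $e$,
\begin{equation}
\int\psi_x\psi_y\,dz=e^{-\tau(1-x\cdot y)}\ ,\qquad\int(\partial_e\psi_x)^2dz=\tau\ .
\end{equation}
Define
\begin{equation}
\Psi_x(z)=\Big(\frac1n\sum_{\gamma\in\Gamma}\psi_{\gamma x}(z)^2\Big)^{1/2}.
\end{equation}
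For each $z$ this is a smooth $\Gamma$-invariant function of $x$, hence a function on $\Sigma$. It is normalized, $\int\Psi_x^2\,dz=1$. The Cauchy-Schwarz inequality gives\footnote{This step is the familiar convexity of the Fisher information.} $(\partial_e\Psi_x)^2\le\frac1n\sum_\gamma(\partial_e\psi_{\gamma x})^2$. Summing over the two tangent directions we find
\begin{equation}\label{energy}
\int|\nabla\Psi_x|^2dz\ \le\ 2\tau\ .
\end{equation}
Furthermore $\Psi_x\le n^{-1/2}\sum_\gamma\psi_{\gamma x}$, so that $\int\Psi_x\Psi_y\,dz\le\sum_\gamma e^{-\tau(1-\gamma x\cdot y)}$. Averaging over $x$ and $y$ and using \eqref{conc} gives
\begin{equation}\label{mean}
\int\langle\Psi\rangle^2dz\ <\ \frac n{2\tau}\ .
\end{equation}
Now integrate the Poincar\'e inequality $\lambda_1(\langle\Psi^2\rangle-\langle\Psi\rangle^2)\le\langle|\nabla\Psi|^2\rangle$ over $z$. With \eqref{energy} and \eqref{mean} the result is
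\begin{equation}
\lambda_1\Big(1-\frac n{2\tau}\Big)<2\tau\ .
\end{equation}
Choosing $\tau=n$ proves \eqref{bound}.

\medskip
Comparison with \eqref{gap} shows that no brane of the form \eqref{sol}, in any smooth quotient of the same order, can improve on the ratio $\ell/R$ of section 3 by a factor $\sqrt2$ or more. This holds with or without supersymmetry. I do not know whether the tori $\Sigma_n$ are exactly optimal among supersymmetric branes.

It remains to check that the unlocked branes lie in the regime where \eqref{action} can be trusted. Fix $X$, $\Sigma$ and $f>0$, and with them the ratios $\ell/L$ and $R/L$. If $N$ is the five-form flux, the quantization conditions read
\begin{equation}
\frac{L^2}{\alpha'}=\frac{4\pi^2q}{fA}\ ,\qquad g_s=\frac{{\rm Vol}(X)}{4\pi^4N}\,\frac{L^4}{\alpha'^2}\ .
\end{equation}
Take $q\to\infty$ and $N/q^2\to\infty$. The geometry is smooth, and every length in it scales with $L$, including the curvature radii and the shortest closed geodesic. Stringy corrections are thus controlled by $\alpha'/L^2\sim1/q$, and winding strings are heavy. Loops are controlled by $g_s\sim q^2/N$, and the back-reaction of the brane by $g_s\alpha'/L^2\sim q/N$. All three parameters go to zero.

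As an illustration, take the torus $\Sigma_n$ with $1+f^2=\sqrt n$. The locking relation \eqref{lock} is replaced by
\begin{equation}
R=n^{-1/4}L\ \ll\ L\ \ll\ \ell=n^{1/4}L\ .
\end{equation}
At all distances between $R$ and $\ell$, the open strings describe a supersymmetric gauge theory with finitely many fields in four nearly flat dimensions. The obstruction raised in \cite{B} is therefore absent. This does not yet give a Randall-Sundrum model, because a probe brane does not localize the graviton. Whether the hierarchy survives when the back-reaction is strong enough to do so is a separate question, which I have not addressed.

\begin{thebibliography}{99}

\bibitem{BP} C.~Bachas and M.~Petropoulos, \emph{Anti-de-Sitter D-branes}, JHEP 02 (2001) 025, hep-th/0012234.

\bibitem{RS} L.~Randall and R.~Sundrum, \emph{An alternative to compactification}, Phys. Rev. Lett. 83 (1999) 4690, hep-th/9906064.

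\bibitem{KR} A.~Karch and L.~Randall, \emph{Localized gravity in string theory}, Phys. Rev. Lett. 87 (2001) 061601, hep-th/0105108.

\bibitem{B} C.~Bachas, \emph{D-branes in some near-horizon geometries}, hep-th/0106234.

\bibitem{Cou} N.~Couchoud, \emph{Anti-de Sitter branes with Neveu-Schwarz and Ramond-Ramond backgrounds}, hep-th/0301195.

\bibitem{ARR} D.~Are\'an, A.~V.~Ramallo and D.~Rodr\'{\i}guez-G\'omez, \emph{Mesons and Higgs branch in defect theories}, hep-th/0609010.

\bibitem{Y} S.~Yamaguchi, \emph{AdS branes corresponding to superconformal defects}, hep-th/0305007.

\bibitem{rev} T.~Coudarchet, \emph{Hiding the extra dimensions: a review on scale separation in string theory}, arXiv:2311.12105.

\bibitem{CJVXY} T.~C.~Collins, D.~Jafferis, C.~Vafa, K.~Xu and S.-T.~Yau, \emph{On upper bounds in dimension gaps of CFTs}, arXiv:2201.03660.

\bibitem{HK} M.~Hai and A.~R.~Kamal, \emph{Why can we not decouple? Obstructions to parametric scale separation in supersymmetric AdS$_5$ vacua}, arXiv:2612.49191.

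\bibitem{coll} \emph{Collapsing Einstein spaces, spectral gaps and scale separation}, arXiv:2612.27348.

\bibitem{Fiol} B.~Fiol, \emph{Flavor from M5-branes}, arXiv:1005.2133.

\bibitem{McL} R.~C.~McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998) 705.

\bibitem{Ono} H.~Ono, \emph{Second variation and Legendrian stabilities of minimal Legendrian submanifolds in Sasaki manifolds}, Diff. Geom. Appl. 22 (2005) 327.

\bibitem{DFO} O.~DeWolfe, D.~Z.~Freedman and H.~Ooguri, \emph{Holography and defect conformal field theories}, Phys. Rev. D66 (2002) 025009, hep-th/0111135.

\bibitem{HL} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982) 47.

\bibitem{Sp} C.~Spotti, \emph{Degenerations of K\"ahler-Einstein Fano manifolds}, PhD thesis, Imperial College London, arXiv:1211.5334.

\bibitem{BR} O.~Biquard and Y.~Rollin, \emph{Smoothing singular constant scalar curvature K\"ahler surfaces and minimal Lagrangians}, Adv. Math. 285 (2015) 980, arXiv:1211.6957.

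\bibitem{Oh} Y.-G.~Oh, \emph{Volume minimization of Lagrangian submanifolds under Hamiltonian deformations}, Math. Z. 212 (1993) 175.

\bibitem{Re} R.~C.~Reilly, \emph{On the first eigenvalue of the Laplacian for compact submanifolds of Euclidean space}, Comment. Math. Helv. 52 (1977) 525.

\end{thebibliography}
\end{document}
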